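\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title[Turing Complete Analytic Convex Billiards]{Turing Complete Analytic Tables Are Dense Among Convex Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth convex planar billiard table is a $C^\infty$ limit of computable, real-analytic, positively curved tables that simulate a universal Turing machine. If the given table is algebraic and positively curved, the approximation holds in the analytic topology. Computation states are encoded by rational boundary points whose abscissas do not depend on the transition rule. In each of these tables, it is undecidable whether the trajectory launched orthogonally from a given rational point is periodic, and whether it reaches a fixed arc.
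\end{abstract}

\maketitle

\subsection*{Significance statement}
The planar billiards of Miranda and Ramos compute by means of corridors, obstacles and walls with infinitely many oscillations. None of these features is needed. A single analytic oval is enough, and it can be taken as close as one wishes to any prescribed convex shape. Hence no measurement of finite accuracy on a convex cavity can rule out undecidable trajectories.

\section{Introduction}

The billiard inside an analytic oval is the most regular of all billiards. Its collision map is an analytic area-preserving twist map of an annulus, and any arc of the boundary determines the whole table. Such a system can nevertheless be chaotic. Transverse homoclinic orbits were constructed near ellipses by Donnay \cite{Donnay}. They are generic among smooth convex tables by Xia and Zhang \cite{XZ}, and among analytic ones by Baldom\'a, Florio, Leguil and Seara \cite{BFLS}.

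A different obstruction to prediction appears when a system can run a universal Turing machine. Moore \cite{Moore} and Reif, Tygar and Yoshida \cite{RTY} obtained this with mirrors in three-dimensional space. Later examples include potential wells \cite{Tao} and Euler flows \cite{CMPP}. Analyticity and compactness together are a well-known difficulty in this subject. Moore conjectured that they exclude universal computation with reasonable encodings, and Cardona, Miranda and Peralta-Salas gave a counterexample on a sphere of dimension $17$ \cite{CMP}.

The closest work to ours is that of Miranda and Ramos \cite{MR}, who simulate any reversible Turing machine with one particle in a bounded planar table. Their table is a thickening of the state graph of the machine, and its boundary fails to be $C^1$ at points where infinitely many oscillations accumulate. Adejoh, Jakoby, Mohanty and Schindelhauer \cite{AJMS} have since obtained a planar simulation with finitely many optical elements. It uses ideal lenses in the paraxial approximation, so it is not a billiard.

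\emph{We show that a computable, real-analytic, strictly convex table can simulate any reversible Turing machine, in the sense of \cite{MR}, and that such tables are dense among all smooth convex tables.} The proof also applies near nonconvex tables in which a hyperbolic trajectory of period two has a transverse homoclinic orbit.

The mechanism of \cite{MR}, which splits a parallel beam according to the symbol being read, is not available here. In an analytic oval, the direction of a parallel beam after $n$ collisions is an analytic function of the ray. If it is constant on a Cantor set of rays, it is constant on the whole beam. We work instead inside a horseshoe, and install the computation states and the transitions one at a time. Hyperbolicity allows each installation to be made by an arbitrarily small polynomial perturbation that keeps all earlier ones exactly in place. The limit table is defined by an entire function. The simulation is slow: the duration of a step is computable, as the definition requires, but we give no bound for it.

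Several ingredients are classical. Building an entire function by successive corrections, so as to force rational values, goes back to St\"ackel \cite{Stackel}. The separation of reflection points by perturbation is a theme of Petkov and Stoyanov \cite{PS}. The use of orthogonal collisions to turn halting into periodicity is taken from \cite{MR}.

\noindent\textbf{Outline.}
Section 2 fixes the definitions and recalls some hyperbolic dynamics. Section 3 contains the main theorem and its proof. Sections 4 and 5 comment on its meaning and its limits. Three auxiliary results are proved in the Appendix.

\section{Preliminaries}

\subsection{Billiards}
Fix a large closed square $D\subset\R^2$. A smooth function $F$ \emph{defines a table} if $F<0$ on $\partial D$, its gradient does not vanish on $D\cap\{F=0\}$, and $B_F=D\cap\{F\ge0\}$ is nonempty and connected. The billiard flow $\varphi$ acts on $B_F\times S^1$ with the usual identification at the boundary, where we always record the outgoing velocity. For a real power series $F=\sum F_{ij}x_1^ix_2^j$, put
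\[
\|F\|_r=\sum|F_{ij}|\,r^{i+j}.
\]
If $D\subset(-r,r)^2$, this norm dominates every $C^k$ norm on $D$, up to a constant. An entire function $F$ is \emph{computable} if an algorithm produces, for each $n$, a rational polynomial within $2^{-n}$ of $F$ in the norm $\|\cdot\|_n$.

A \emph{collision} is a pair $z=(c,p)\in\partial B_F\times(-1,1)\subset\R^3$, where $p$ is the tangential component of the velocity. We call $c$ the \emph{vertex} of $z$, write $X(z)$ for its abscissa, and call the direction $\partial_p$ \emph{vertical}. All trajectories below meet the boundary transversally, so the collision map $T=T_F$ is smooth near them. The reversal $R(c,p)=(c,-p)$ satisfies $RTR=T^{-1}$. Its fixed set $L=\{p=0\}$ consists of the orthogonal collisions.

A \emph{path} is a finite oriented trajectory with pairwise distinct vertices that is orthogonal to the boundary at both ends. Followed forth and back, it is a periodic orbit of $T$. A \emph{loop} is an oriented periodic trajectory with at least three vertices, pairwise distinct within one period.

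\begin{lemma}\label{lem:tails}
Let $e$ be the collision at an end of a hyperbolic path $P$. The stable and unstable directions at $e$ are neither vertical nor tangent to $L$. Given finitely many distinct nonperiodic orbits forward asymptotic to $P$, their sufficiently late vertices near the vertex of $e$ are pairwise distinct, come from nonorthogonal collisions, and accumulate only at the vertex of $e$. The same holds in backward time.
\end{lemma}

\begin{proof}
The map $R$ fixes $e$ and exchanges the two invariant directions, so neither is an eigendirection of $DR$. Hence $W^s_\loc(e)$ is a graph over the boundary and meets $L$ only at $e$. Since the vertices of $P$ are distinct, the late collisions in question are distinct points of this graph, and they converge to $e$.
\end{proof}

We say that a table \emph{satisfies (H)} if it has a hyperbolic trajectory of period two with a transverse homoclinic orbit. This condition is $C^2$ open. The next statement is essentially known \cite{BFLS,XZ}. The Appendix proves it in our topology.

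\begin{proposition}\label{prop:H}
Let a polynomial $F$ define a convex table with positive curvature. For every $r$, it is a $\|\cdot\|_r$-limit of polynomials whose tables satisfy (H).
\end{proposition}

\subsection{Turing machines}
We follow the conventions of \cite[Section 2.2]{MR}. A machine $M$ has alphabet $\{0,1\}$, a finite set of states $Q$, an initial state $q_0$ that no transition enters, and one halting state $q_f\ne q_0$. A \emph{computation state} is a triple $s=(t,q,k)$, where $t\in\{0,1\}^\Z$ is a finitely supported tape, $q\in Q$, and $k\in\Z$ is the head position. The set $\cS$ of these triples has the product topology, with $Q$ and $\Z$ discrete. One step of $M$ is a map $\Delta$, defined when $q\neq q_f$. The machine is \emph{reversible} if $\Delta$ is injective. There are universal machines of this kind \cite{Bennett,MR}.

\subsection{Simulation of Turing machines by dynamical systems}
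The following is the notion used in \cite[Definition 3]{MR}, with the conditions imposed until the machine halts.

\begin{definition}\label{def:sim}
The billiard flow in $B$ \emph{simulates} $M$ if there are a continuous injection $\Phi:\cS\to B\times S^1$, whose exact coordinates are produced by an algorithm in finite time, and a computable positive function $\tau$, such that whenever $\Delta s$ is defined,
\[
\varphi_{\tau(s)}(\Phi(s))=\Phi(\Delta s),\qquad \varphi_u(\Phi(s))\notin\Phi(\cS)\quad\text{for }0<u<\tau(s).
\]
It is \emph{Turing complete} if it simulates a universal machine.
\end{definition}

\subsection{Hyperbolic sets}
By a \emph{basic set} we mean an infinite, compact, transitive, locally maximal hyperbolic set $\Lambda$ of a surface diffeomorphism. We use these standard facts \cite{KH,Shub}.
\begin{enumerate}[label=(B\arabic*)]
\item For nearby $z,z'\in\Lambda$, the point $[z,z']=W^s_\loc(z)\cap W^u_\loc(z')$ lies in $\Lambda$. No $z\in\Lambda$ is isolated in $W^u_\loc(z)\cap\Lambda$. For any periodic orbits $P,P'\subset\Lambda$, the set $W^u(P)\cap W^s(P')\cap\Lambda$ is dense in $\Lambda$ and contains infinitely many orbits.
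\item A bi-infinite pseudo-orbit in $\Lambda$ with small jumps is shadowed by a unique orbit of $\Lambda$. The error tends to zero uniformly with the size of the jumps.
\item If $U$ is a small isolating neighborhood of $\Lambda$, the maximal invariant set in $U$ of any $C^1$-close map is a basic set. It is the image of $\Lambda$ under a unique conjugacy close to the inclusion, which depends continuously on the map.
\end{enumerate}
We also use Hartman's theorem: a $C^2$ planar diffeomorphism is $C^1$ linearizable near a hyperbolic fixed point \cite{Hartman}.

If $\Lambda$ is $R$-invariant, uniqueness has three consequences. First, $[z,Rz]\in L$ whenever it is defined. Second, the conjugacies between nearby billiards commute with $R$. Third, a finite pseudo-orbit with both ends in $\Lambda\cap L$ is shadowed by an orbit segment with both ends in $L$. For the last claim, extend the pseudo-orbit by reflection at its ends and apply (B2).

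\section{Turing completeness of analytic convex billiards}

\begin{theorem}\label{thm:main}
Let $F_0$ be a polynomial whose table is convex with positive curvature, or satisfies (H). Let $\rho,\varepsilon>0$, and let $M$ be a reversible Turing machine. There is a computable entire function $F$, with $\|F-F_0\|_\rho<\varepsilon$, defining a table $B$ whose billiard flow simulates $M$. The encoding is $\Phi(s)=(c(s),v(s))\in\Q^2\times\Q^2$, and there are pairwise disjoint closed arcs $J_q\subset\partial B$, $q\in Q$, with the following properties.
\begin{enumerate}
\item The point $c(t,q,k)$ lies in $J_q$. For $q\in\{q_0,q_f\}$, the velocity $v(t,q,k)$ is the inward normal.
\item Let $K$ be the closure of $c(\cS)$. Until the machine halts, the trajectory starting at $\Phi(s)$ meets $K$ exactly at $c(s),c(\Delta s),c(\Delta^2s),\dots$, in this order.
\item The state $s$ can be computed from the abscissa $x(s)$ of $c(s)$. The function $x$ has the form \eqref{eq:code} below, and it is the same for all machines with the same $Q,q_0,q_f$.
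\item The computation from $s$ halts if and only if the trajectory from $\Phi(s)$ reaches $J_{q_f}$. If the internal state of $s$ is $q_0$, this happens if and only if the trajectory is periodic.
\end{enumerate}
\end{theorem}

The boundary of $B$ is real-analytic. In the convex case, it is a single oval of positive curvature once $\rho$ is large and $\varepsilon$ is small.

The proof keeps track of a finite family of paths and loops, with some vertices marked by computation states. One operation inserts a new path through a point of prescribed abscissa. A second operation links the end of one path to the beginning of another, which realizes a transition. Neither operation moves an existing vertex.

\begin{remark}
Miranda and Ramos stress that the outcome of a computation must not be hidden in the table or in the encoding. Here the table is computable, and its construction uses only single steps of $M$. The code $x$ is computed without reference to any transition rule. An input is entered by aiming orthogonally from the point of $J_{q_0}$ with abscissa $x(s)$.
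\end{remark}

\subsection{Cantor-based encodings}\label{sec:code}
Order the tape cells as $0,-1,1,-2,2,\dots$. The \emph{level} of $(t,q,k)$ is the least $n\ge0$ such that $[-n,n]$ contains $k$ and the support of $t$. Enumerate $\cS$ computably as $s_1,s_2,\dots$ by increasing level. Within a level, list the blank tapes first, and then the others according to the rank of their last $1$.

For each $q$, add two symbols $(q,-)$ and $(q,+)$, called \emph{roots}. If the tape of $s=(t,q,k)$ is not blank, its \emph{parent} $\pi(s)$ is obtained by erasing the last $1$, and precedes $s$ in the enumeration. If the tape is blank, $\pi(s)$ is $(q,-)$ for $k<0$ and $(q,+)$ for $k\geq0$. Given disjoint intervals $[x(q,-),x(q,+)]$ with rational ends, define
\begin{equation}\label{eq:code}
x(s_m)=x(\pi(s_m))+\sigma_m2^{-a_m},
\end{equation}
where $\sigma_m=-1$ if $\pi(s_m)$ is a root $(q,+)$, and $\sigma_m=1$ otherwise. The integers $a_m$ will be chosen below. They satisfy $a_{m+1}\ge a_m+2$, and every interval is longer than $2^{1-a_1}$.

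Since $\sum_{j>m}2^{-a_j}\le\frac13 2^{-a_m}$, the numbers $x(t,q,k)$ lie in the interval of $q$, where they are strictly ordered first by $k$ and then lexicographically by $t$. This is also the order of the ternary codes $x_{t,k}\in[0,1]$ of \cite{MR}. The correspondence extends to an increasing homeomorphism of the closures, and then across the gaps. Thus $c(t,q,k)=\Phi_q(x_{t,k})$ for a homeomorphism $\Phi_q:[0,1]\to J_q$, as in \cite[Theorem 2]{MR}. One difference is that, between two steps, our trajectory may hit the arcs $J_q$ at points outside $K$.

\subsection{Computational operations as billiard dynamics}
In this subsection $F_0$ satisfies (H) and $D\subset(-\rho,\rho)^2$. Let $O$ be the trajectory of period two, $A$ one of its vertices, and $o=(A,0)$. Exchanging the coordinate axes if necessary, we assume that the abscissa is a coordinate on the boundary near $A$. We need two nested horseshoes, of which only the larger one visits the future halting arc.

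\begin{lemma}\label{lem:setup}
There are $\delta,p_0>0$, an integer $\ell_0\ge3$, a closed rational rectangle $Z$ with $A$ in its interior, a closed rational vertical strip $Z_f$ of $Z$, and $R$-invariant finite unions of open rational boxes $U'\subset U\subset\R^3$, such that the following holds whenever $\|F-F_0\|_\rho<\delta$.
\begin{enumerate}[label=(\alph*)]
\item $F$ defines a table. The map $T_F$ is smooth at the collisions in $\overline U$ and depends continuously on $F$. Its maximal invariant sets $\Lambda'_F\subset\Lambda_F$ in $U'$ and $U$ are $R$-invariant basic sets, varying as in (B3). Both contain the continuation of $O$.
\item $\partial B_F\cap Z$ is a graph over the base of $Z$. At the points of $\Lambda_F$ in $N=\operatorname{int}Z\times(-p_0,p_0)$, neither invariant direction is vertical.
\item $\Lambda'_F\cap L$ and $\Lambda_F\cap L$ have no isolated points. Some point of $\Lambda_F\cap L$ has its vertex in $\operatorname{int}Z_f$, and no collision in $U'$ has its vertex in $Z_f$.
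\item In either basic set, a periodic point of least period greater than $\ell_0$ is accumulated by that set from both sides along its local unstable manifold.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. We call such functions $F$ \emph{admissible}.

\begin{definition}
A \emph{frame} for an admissible polynomial $F$ is a finite family of paths and loops of $B_F$, called \emph{components}, no two of which share a vertex. One component is $O$, and every other one has more than $\ell_0$ vertices. All their collisions lie in $U$. Some components, including $O$, are labelled \emph{safe}, and their collisions lie in $U'$.
\end{definition}

The basic perturbation is the following. For a finite set $W\subset\R^2$ and an affine function $l$, the polynomial
\begin{equation}\label{eq:interp}
g(y)=l(y)\prod_{w\in W}|y-w|^2
\end{equation}
vanishes with its gradient on $W$. At a point $c\notin W$, the choice of $l$ prescribes $g(c)$ and $\nabla g(c)$. The coefficients of $g$ are then $O(|g(c)|+|\nabla g(c)|)$, uniformly for points in $D$, as long as $\#W$ is bounded and $c$ stays away from $W$. In particular, we can \emph{rotate the mirror} at $c$ while keeping the point $c$ and the tangent lines at $W$. Also, any small displacement of the vertices of a frame is a frame for a nearby polynomial, because the polygons determine the required normals continuously.

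Shadowing produces trajectories whose vertices may coincide. The next lemma, proved in the Appendix, separates them. Given a finite set $V$, an interior vertex of a finite trajectory is \emph{private} if it is not in $V$, is visited only once, and its collision is not orthogonal.

\begin{lemma}\label{lem:gp}
Let a polynomial $F$ define a table, let $V\subset\partial B_F$ be finite, and let $c_0,\dots,c_n$ be a trajectory. Call its two ends, and possibly one further vertex, \emph{anchors}. Assume that the anchors are distinct points outside $V$, and that there is a private vertex strictly between any two consecutive anchors. At each end impose one of two conditions, already satisfied by the trajectory: the edge is normal to the boundary, or it is related to a given direction by the reflection law.

Then there are a polynomial $F'$, arbitrarily close to $F$ in any given norm $\|\cdot\|_r$, and an arbitrarily close trajectory of $B_{F'}$, with the same anchors and end conditions, whose vertices are pairwise distinct and outside $V$. Moreover, $F'-F$ vanishes with its gradient on $V$.
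\end{lemma}

We can now prove the two operations.

\begin{lemma}[Insertion]\label{lem:insert}
Let $\cP$ be a frame for $F$ containing a safe path $P^0\neq O$. Let $z\in N$ be a collision of a component $P\ne O$, and let $\sigma=\pm1$ and $r,\eta>0$. For \emph{every} sufficiently small rational $\epsilon>0$, there are a polynomial $F'$ with $\|F'-F\|_r<\eta$ and a path $P'$, labelled like $P$, such that $\cP\cup\{P'\}$ is a frame for $F'$ and $P'$ has a collision $z'\in N$ with
\[
X(z')=X(z)+\sigma\epsilon.
\]
The position and outgoing velocity of $z'$ are rational and within $\eta$ of those of $z$. We may require $z'$ to be interior to $P'$. If $z\in L$, we may instead require it to be an end of $P'$.
\end{lemma}

\begin{proof}
Let $V$ be the set of vertices of $\cP$, and let $\ell$ be the period of $z$. We refer to the two alternatives as the interior case and the end case.

\emph{Step 1: changing the multiplier of $P$.}
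Let $e=z$ if $P$ is a loop, and let $e$ be an end of $P$ if $P$ is a path. The vertex $c$ of $e$ is visited once per period. Let $H$ be the matrix of $DT^\ell(e)$ in the coordinates (arc length, $p$). By Lemma \ref{lem:setup}(b) or Lemma \ref{lem:tails}, the vertical is not an eigendirection, so $H_{12}\ne0$. Put
\[
F_\theta(y)=F(y)+\theta\,|y-c|^2\prod_{w\in V\setminus\{c\}}|y-w|^4,\qquad 0\le\theta\le\theta_1,
\]
with $\theta_1$ so small that these polynomials are admissible, lie within $\eta/2$ of $F$, and have $\cP$ as a frame. The curvature at $c$ is a nonconstant affine function of $\theta$, and the curvatures at the other vertices do not change. By the mirror equation, $H$ becomes $S_\theta HS_\theta$, where
\[
S_\theta=\begin{pmatrix}1&0\\ \beta\theta&1\end{pmatrix},\qquad\beta\ne0.
\]
Its trace is $\operatorname{tr}H+2\beta\theta H_{12}$. We can therefore name the two ends of the parameter interval $\theta_\pm$ so that the unstable eigenvalues $\mu_\pm$ of $f_\theta=T_{F_\theta}^{2\ell}$ at $z$ satisfy
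\[
1<\mu_+<\mu_-.
\]

Let $\Lambda^*$ be $\Lambda'_{F_{\theta_+}}$ if $P$ is safe, and $\Lambda_{F_{\theta_+}}$ otherwise. Let $h_\theta$ be the conjugacies on $\Lambda^*$, normalized by $h_{\theta_+}=\mathrm{id}$, and write $f=f_{\theta_+}$. Each $h_\theta$ fixes $P$, $O$ and $P^0$. Indeed, these orbits are present for all $\theta$, and $\Lambda^*$ has only finitely many points of each period.

\emph{Step 2: passing over the prescribed abscissa.}
Take $w\in W^u_\loc(z)\cap\Lambda^*$ close to $z$, with $w\neq z$. Put
\[
w_n=f^{-n}w\quad\text{in the interior case},\qquad w_n=[f^{-n}w,Rf^{-n}w]\in L\quad\text{in the end case}.
\]
In both cases $w_n\to z$, and the distance between $f^jw_n$ and $f^{j-n}w$ tends to zero uniformly for $0\le j\le n$.

For $\theta=\theta_\pm$, let $u$ be the unstable coordinate of a $C^1$ linearization of $f_\theta$ at $z$. If $w$ was chosen close enough to $z$, the first $n$ iterates of $h_\theta w_n$ stay in its domain, and
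\[
u(h_\theta w_n)=\mu_\pm^{-n}\bigl(u(h_\theta w)+o(1)\bigr),\qquad u(h_\theta w)\ne0.
\]
The points $h_\theta w_n$ lie on the local unstable manifold of $z$ in the interior case, and on $L$ in the end case. On this curve both $u$ and $X$ are $C^1$ coordinates, by Lemmas \ref{lem:setup}(b) and \ref{lem:tails}. Hence $d_n(\theta)=\sigma\bigl(X(h_\theta w_n)-X(z)\bigr)$ satisfies
\[
d_n(\theta_\pm)=(C_\pm+o(1))\,\mu_\pm^{-n},\qquad C_\pm\neq0.
\]
By Lemma \ref{lem:setup}(d), we can choose the side of $w$ so that $C_+>0$.

Given a small $\epsilon$, let $n$ be the largest integer with $\frac12C_+\mu_+^{-n}\ge\epsilon$. Then $\epsilon>\frac12C_+\mu_+^{-n-1}$, and $n\to\infty$ as $\epsilon\to0$. Since $\mu_->\mu_+$, for every sufficiently small $\epsilon$ we obtain
\begin{equation}\label{eq:sweep}
d_n(\theta_-)<\epsilon<d_n(\theta_+).
\end{equation}
Moreover, $h_\theta w_n$ is as close to $z$ as we wish, uniformly in $\theta$, and $\xi=X(z)+\sigma\epsilon$ is not the abscissa of a point of $V$. Fix such an $\epsilon$.

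\emph{Step 3: producing a path.}
By (B1), we can replace $w_n$ by a nearby point $w^*\in W^s(O)\cap\Lambda^*$ without destroying \eqref{eq:sweep}. In the interior case we also take $w^*\in W^u(P^0)$. In the end case we arrange $w^*\in L$ by passing to $[w^*,Rw^*]$.

Take longer and longer segments of the orbit of $w^*$ whose last points tend to $o$. In the end case they start at $w^*$. In the interior case their first points tend to an end $e^0$ of $P^0$. Shadowing gives segments $\gamma_k\subset\Lambda^*$ with both ends in $L$, with errors tending to zero. Let $w^k\in\gamma_k$ be the point corresponding to $w^*$. For large $k$, the intermediate value theorem gives a parameter $\theta^k$ with $X(h_{\theta^k}w^k)=\xi$. Pass to a subsequence with $\theta^k\to\theta^\infty$.

The trajectories $h_{\theta^k}\gamma_k$ follow the orbit of $h_{\theta^\infty}w^*$ (its forward half, in the end case) with uniform error tending to zero. By Lemma \ref{lem:tails}, this limit orbit has a late nonorthogonal vertex near $A$ that is visited only once and lies at positive distance from $V$ and from all its other vertices. In the interior case it also has an early vertex of this kind near the vertex of $e^0$. For large $k$, the corresponding vertices of $h_{\theta^k}\gamma_k$ are private.

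Choose as anchors the two ends and the vertex of $h_{\theta^k}w^k$, which is itself an end in the end case. That vertex has abscissa $\xi$, so it stays away from $V$. The other anchors converge to $A$ and, in the interior case, to the vertex of $e^0$. They differ from their limits, since otherwise the trajectory would run along $O$ or $P^0$. For large $k$ the anchors are therefore distinct and outside $V$.

Lemma \ref{lem:gp}, with normal edges at both ends, now gives a path $P'$ disjoint from $V$, with more than $\ell_0$ vertices. Its collisions remain in the open set $U$, and in $U'$ if $P$ is safe. Finally, move the vertex of abscissa $\xi$ vertically to a nearby rational point, and move the next vertex so that the unit direction between them is rational. Adjust the polynomial by \eqref{eq:interp}.
\end{proof}

\begin{lemma}[Linking]\label{lem:link}
Let $P_1,P_2\ne O$ be paths of a frame for $F$, possibly equal, and let $r,\eta>0$. There are a polynomial $F'$ with $\|F'-F\|_r<\eta$ and a polygonal line from the last vertex of $P_1$ to the first vertex of $P_2$, such that joining $P_1$ to $P_2$ by this line gives a frame for $F'$. The new component is a path if $P_1\ne P_2$ and a loop otherwise. It can be labelled safe if $P_1$ and $P_2$ are safe.
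\end{lemma}

\begin{proof}
Let $e_1$ be the last end of $P_1$ and $e_2$ the first end of $P_2$. We use the same letters for their vertices. Let $V$ consist of all other vertices of the frame. By \eqref{eq:interp}, choose polynomials $g_i$ that rotate the mirror at $e_i$ and vanish with their gradients at every other vertex. Put $F_\theta=F+\theta_1g_1+\theta_2g_2$. Let $\Lambda^*=\Lambda'_F$ if both paths are safe, and $\Lambda^*=\Lambda_F$ otherwise. Let $h_\theta$ be the conjugacies, with $h_0=\mathrm{id}$.

\emph{Step 1: two parameters control two coordinates.}
We describe trajectories close to $P_1$ and $P_2$ by a vector $y\in\R^2$. If $P_1\ne P_2$, launch them orthogonally near the first end of $P_1$ and near the last end of $P_2$, and let $y$ record the two tangential displacements. If $P_1=P_2$, let $y$ record the displacement of the collision at one fixed interior vertex, and follow the trajectory in both directions of time. Let $\Psi(y,\theta)\in\R^2$ consist of the values of $p$ on arrival near $e_1$ and $e_2$.

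For $y=0$, the trajectories follow the original polygons exactly as far as $e_1$ and $e_2$, where the mirrors have been rotated. Thus $\partial_\theta\Psi(0,0)$ is an invertible diagonal matrix. Let $G(\theta)$ be the vector $y$ of the continued orbits $h_\theta P_i$. It is smooth in $\theta$ by hyperbolicity, and $G(0)=0$. These orbits have orthogonal ends, so $\Psi(G(\theta),\theta)=0$. Differentiation gives
\[
\partial_y\Psi(0,0)\,DG(0)=-\partial_\theta\Psi(0,0).
\]
Hence $G$ is a local diffeomorphism at $0$.

\emph{Step 2: making the connection exact.}
By (B1), choose distinct orbits $\Omega_i\subset W^u(P_i)\cap W^s(O)\cap\Lambda^*$, for $i=1,2$. Form a pseudo-orbit by following $P_1$, then $\Omega_1$ from near $e_1$ to near $o$, then the reversal of $\Omega_2$ from near $o$ to near $e_2$, and finally $P_2$. If $P_1=P_2$, close it periodically on reaching $e_2$. As the jumps tend to zero, shadowing gives trajectories $\gamma_n\subset\Lambda^*$. They have orthogonal ends if $P_1\neq P_2$, and are periodic if $P_1=P_2$.

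Let $G_n(\theta)$ be the vector $y$ of $h_\theta\gamma_n$. These maps are continuous. By uniform continuity of the conjugacies, they converge uniformly to $G$ near $0$. Since $G$ has degree $\pm1$ on every small disc about $0$, for large $n$ there are zeros $\theta^n$ of $G_n$ with $\theta^n\to0$. The trajectory $h_{\theta^n}\gamma_n$ then contains the original polygons $P_1$ and $P_2$ exactly, with a connecting piece from $e_1$ to $e_2$.

\emph{Step 3: separating the new vertices.}
By Lemma \ref{lem:tails}, some late nonorthogonal vertex of $\Omega_1$ near $A$ occurs only once along $\Omega_1$ and $\Omega_2$, and lies at positive distance from their other vertices and from those of the frame. For large $n$, it gives a private vertex of the connecting piece. Apply Lemma \ref{lem:gp} to this piece, with anchors $e_1,e_2$, and with the end conditions given by reflection of the adjacent edges of $P_1$ and $P_2$. The resulting collisions remain in $U$, and in $U'$ when $\Lambda^*=\Lambda'_F$.
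\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarge $\rho$ to an integer with $D\subset(-\rho,\rho)^2$. By Proposition \ref{prop:H} and the openness of (H), we may assume that $F_0$ has rational coefficients and satisfies (H). Apply Lemma \ref{lem:setup}, with $\delta<\varepsilon$ and $p_0$ rational. We start from the frame $\{O\}$ and perform a sequence of operations. The $i$th operation produces a polynomial $F_i$ with
\begin{equation}\label{eq:conv}
\|F_i-F_{i-1}\|_{\rho+i}<\delta\,2^{-i}.
\end{equation}

\emph{The roots.}
Consider the end case of Step 3 of Lemma \ref{lem:insert}, with a constant family of tables and no prescribed abscissa. It does not use $P^0$. It adds to any frame a path with a rational end close to any given point of $\Lambda^*\cap L$ whose vertex is not already in the frame. By Lemma \ref{lem:setup}(c), we can thus add two unsafe paths with an end in $\operatorname{int}Z_f$, and $2(\#Q-1)$ safe paths with an end close to $A$. Mark these ends by the roots, using the first two for $q_f$, so that the intervals $[x(q,-),x(q,+)]$ between their abscissas are disjoint. These paths will never be linked. Any safe one serves as $P^0$.

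\emph{The induction.}
For $n=0,1,2,\dots$, do the following.

First insert, in order, the states $s_m$ of level $n$. Apply Lemma \ref{lem:insert} at the collision marked $\pi(s_m)$, with $\sigma=\sigma_m$ and $\epsilon=2^{-a_m}$, and mark the new collision by $s_m$. Make it the first end of its path if its internal state is $q_0$, the last end if its internal state is $q_f$, and interior otherwise. In the first two cases the parent collision lies in $L$, as required. Define $\Phi(s_m)$ to be its position and outgoing velocity, and define $\Phi$ likewise on the roots. We require
\begin{equation}\label{eq:cont}
|\Phi(s_m)-\Phi(\pi(s_m))|<2^{-m}.
\end{equation}
We also require $a_m\geq a_{m-1}+2$, and that $2^{1-a_m}$ be smaller than the difference between the abscissas of any two vertices in $Z$ of the preceding frame. Every sufficiently large $a_m$ is suitable.

Next consider each pair $(s,\Delta s)$ in which the larger level is $n$. The state $s$ has no outgoing link yet and its internal state is not $q_f$. It is therefore the last marked vertex of a path whose last end is unmarked. By injectivity, $\Delta s$ has no incoming link yet, and its internal state is not $q_0$. It is therefore the first marked vertex of a path whose first end is unmarked. Join these paths by Lemma \ref{lem:link}, and label the result safe exactly when both were safe. From then on, $s$ and $\Delta s$ are consecutive marked vertices of one component, and the polygon between them never changes.

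\emph{Effectivity and independence of the code.}
Suppose that the current coefficients and vertices are real algebraic numbers. This holds at the start, since $O$ is an isolated periodic orbit. Fix the degree of the next polynomial, the number of new vertices, and the integer and rational data of the operation. All remaining requirements are then first-order conditions over the real algebraic numbers. By the Tarski--Seidenberg theorem \cite{Tarski}, they are decidable, and they have an algebraic solution whenever they have a real one. An exhaustive search through algebraic data therefore performs each operation in finite time. The data of Lemma \ref{lem:setup} are finitely many constants of this algorithm.

The induction uses only that the links form a partial injection of $\cS$, with no link leaving a state $q_f$ or entering a state $q_0$. Before the insertion of $s_m$, there are finitely many possible sets of earlier links of this kind. We run the construction for all of them, and search for one $a_m$ that works in every case. The search ends, because in each case all large values work. The resulting computable sequence $(a_m)$ involves no transition rule. Since $x$ is computable and injective, this proves (3).

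\emph{The limit.}
By \eqref{eq:conv}, the $F_i$ converge to a computable, admissible, entire function $F$. Let $J_q$ be the arc of $\partial B_F\cap Z$ over $[x(q,-),x(q,+)]$. Once $s$ is linked to $\Delta s$, the collisions from the one to the other are fixed points of $U\subset\R^3$, and they form an orbit segment of every later $T_{F_i}$. By Lemma \ref{lem:setup}(a), they form an orbit segment of $T_F$. Marked ends stay orthogonal, which gives (1). Let $\tau(s)$ be the length of the polygon from $s$ to $\Delta s$, a computable algebraic number.

An intermediate vertex of this polygon is unmarked, and it is present before some insertion $m$. Every point of $K$ lies in $Z$, and its abscissa is within $\frac43 2^{-a_m}$ of that of a vertex marked before this insertion. By the choice of $a_m$, the intermediate vertex is not in $K$. This proves (2) and both relations in Definition \ref{def:sim}.

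If $s'\to s$ in $\cS$ with $s'\neq s$, then eventually $s$ is an ancestor of $s'$, and the indices of all the states after $s$ in that line of descent tend to infinity. By \eqref{eq:cont}, $\Phi(s')\to\Phi(s)$. Thus $\Phi$ is continuous, and the billiard simulates $M$.

\emph{Halting.}
Say that $s$ \emph{halts within $n$} if its computation reaches $q_f$ with the head in $[-n,n]$ throughout. We claim that, at the end of level $n$, every computation state on an unsafe component halts within $n$.

Consider a state $s$ inserted on an unsafe path at level $n$. If its internal state is $q_f$, it halts within $n$. Otherwise its root is safe. Since labels are inherited on insertion, $s$ has an ancestor in $\cS$ of level less than $n$, and the nearest such ancestor lies on an unsafe component. By induction, that ancestor halts within $n-1$. It differs from $s$ only in the cells $\pm n$, so $s$ also halts within $n-1$. Finally, if $s$ and $\Delta s$ have level at most $n$, one of them halts within $n$ exactly when the other does. Hence linking preserves the claim.

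If the computation from $s$ never halts, the component containing $s$ is therefore safe at every stage. All collisions of its forward trajectory lie in $U'$, so it avoids $J_{q_f}\subset Z_f$. If the computation halts, the trajectory reaches $J_{q_f}$ by (2).

Suppose now that the internal state of $s$ is $q_0$. A halting computation gives a trajectory with two orthogonal collisions, which is periodic. A nonhalting computation never repeats a state, because $\Delta$ is injective and $s$ has no preimage. Its trajectory has infinitely many distinct vertices and is not periodic. This proves (4).
\end{proof}

\begin{corollary}\label{cor:dense}
Computable Turing complete tables with real-analytic boundary and positive curvature are $C^\infty$ dense among smooth convex planar tables.
\end{corollary}

\begin{proof}
A smooth convex table is a $C^\infty$ limit of positively curved ones. Approximate a defining function of such a table by a polynomial in $C^k(D)$, with $k$ arbitrary. Then apply Theorem \ref{thm:main} to a universal reversible machine.
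\end{proof}

\begin{corollary}
For each table constructed in Corollary \ref{cor:dense}, there is an arc $J$ of the boundary such that both of the following problems are undecidable. Given a rational boundary point, is the trajectory launched orthogonally from it periodic? Does it ever reach $J$?
\end{corollary}

\begin{proof}
Take $J=J_{q_f}$. By (1) and (4), the computable map $t\mapsto c(t,q_0,0)$ reduces the halting problem to either question.
\end{proof}

\section{Physical Applications}

Convex billiards model rays in optical and acoustic cavities. Theorem \ref{thm:main} applies to every ellipse, so undecidable ray dynamics occurs arbitrarily close to integrable dynamics, even in the analytic topology. In all these convex tables the ray map is analytic and computable. The obstruction therefore concerns only the infinite future.

The finite stages of the proof have a meaning of their own. The table reached at level $n$ is bounded by a smooth algebraic curve with algebraic coefficients. It carries out exactly every computation whose input and head remain in the cells $[-n,n]$. We make no claim of stability under noise. Indeed, area-preserving maps of compact spaces cannot be robustly universal in the sense of Cotler and Rezchikov \cite{CR}.

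\section{Conclusions}

Analyticity and strict convexity do not prevent a planar billiard from being Turing complete, and such tables occur near every smooth convex one. Our argument does not settle three further questions. Can an analytic convex table satisfy Theorem \ref{thm:main} with a bounded number of collisions per step? Can the entire function be replaced by a polynomial? Does density hold near every smooth nonconvex table? For the last question, it would suffice to know that (H) is dense near the table considered.

\section*{Appendix}

We give the three proofs postponed above.

\begin{proof}[Proof of Proposition \ref{prop:H}]
Let $AA'$ be a diameter, of length $d$. Subtract from $F$ a small positive multiple of $|y-A|^2|y-A'|^2$. The table shrinks, and its boundary meets the old one only at $A$ and $A'$, so $AA'$ becomes the unique diameter. Before this change, maximality of the chord gives $\kappa d\geq1$, $\kappa'd\ge1$ and $(\kappa d-1)(\kappa'd-1)\ge1$ for the curvatures at its ends. Both curvatures increase strictly. The trace of $DT^2$ along the diameter $O$ is then $4(\kappa d-1)(\kappa'd-1)-2>2$, so $O$ is hyperbolic.

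Aubry--Mather theory joins neighboring length-maximizing periodic configurations by a heteroclinic configuration \cite[Sections 5 and 7]{Bangert}. For rotation number $1/2$, this gives an orbit $\Gamma=(z_j)$ with
\[
z_{2j}\to(A,0)\quad(j\to+\infty),\qquad z_{2j}\to(A',0)\quad(j\to-\infty).
\]
We have $R\Gamma\ne\Gamma$. Indeed, an identity $Rz_j=z_{m-j}$ would identify these two limits if $m$ is even, and two consecutive vertices if $m$ is odd. Apply Lemma \ref{lem:tails} to $\Gamma$ and $R\Gamma$. We obtain a collision $z\in\Gamma$ at which $W^s(O)$ is not vertical, and whose vertex $c$ is visited once and is isolated among the vertices of $\Gamma\cup O$.

If the intersection at $z$ is transverse, we are done. Otherwise both invariant manifolds are graphs near $z$ over the coordinate $\zeta=\langle y-c,\mathbf t\rangle$, where $\mathbf t$ is the unit tangent at $c$. Take smooth functions $g_1,g_2$, supported in a small disc about $c$ and equal to $\zeta$ and $\zeta^2$ near $c$. For the table $F+\theta_1g_1+\theta_2g_2$, let $E(\zeta,\theta)$ be the difference of the two graphs.

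The unstable rays arriving near $c$ and the stable rays leaving near $c$ are unaffected by this perturbation. They define fixed unit vector fields $v^u,v^s$ near $c$, and
\[
E=\langle v^s-v^u,\mathbf t_\theta\rangle
\]
along the new boundary, whose unit tangent is $\mathbf t_\theta$. At $c$, the vector $v^s-v^u$ is nonzero and normal to the original boundary. The parameter $\theta_1$ rotates the tangent at $c$, while $\theta_2$ keeps it and changes the curvature. At the origin we therefore have
\[
\partial_{\theta_1}E\ne0,\qquad\partial_{\theta_2}E=0,\qquad\partial_{\theta_2}\partial_\zeta E\ne0.
\]
Thus $\theta\mapsto(E,\partial_\zeta E)(0,\theta)$ is a local diffeomorphism fixing $0$.

Compact pieces of invariant manifolds, regarded as $C^2$ functions of the point and the parameter, depend continuously on the family in the $C^\infty$ topology. The last conclusion therefore persists when $g_1,g_2$ are replaced by sufficiently close polynomials. We can then choose $\theta$ arbitrarily small with $E(0,\theta)=0$ and $\partial_\zeta E(0,\theta)\neq0$. This is a transverse homoclinic point.
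\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:setup}]
Let $\Gamma$ be the transverse homoclinic orbit. Then $C=O\cup\Gamma\cup R\Gamma$ is a countable compact hyperbolic set. Every neighborhood of a zero-dimensional hyperbolic set contains a locally maximal hyperbolic set containing it \cite{Anosov}. Take such a set for $C$, intersect it with its image under $R$, and select the piece of its spectral decomposition that contains $O$. This is an $R$-invariant basic set containing $C$, and it can be found in any neighborhood of $C$. Fix one such set $\Lambda$.

By Lemma \ref{lem:tails} and continuity of the invariant directions, (b) holds for a small rectangle $Z$ about $A$ and a small $p_0$.

In any $R$-invariant basic set, let $z\in L$, and let $w\neq z$ be a point of the set on $W^u_\loc(z)$. Then $[w,Rw]\in L$ differs from $z$ and tends to $z$ with $w$. Hence the intersection of the set with $L$ is perfect. In particular, $\Lambda\cap L$ is uncountable near $o$. Choose a point of it whose vertex lies in $\operatorname{int}Z$ and is not a vertex of $C$. The vertices of $C$ form a compact set, so a thin strip $Z_f$ about the chosen vertex avoids them. Construct $\Lambda'$ so close to $C$ that it is contained in $\Lambda$ and its vertices avoid $Z_f$. Choose small isolating neighborhoods $U'\subset U$, and identify nearby boundaries by normal projection. Then (B3) gives (a), (b) and (c) for small $\delta$.

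Part (d) expresses the classical finiteness of boundary periodic points \cite{NP}, and we recall the argument. For small $\delta$, the local product structure is uniform in $F$. Cover the sets by a fixed number $b$ of balls much smaller than its scale. Three periodic points in one ball have disjoint, nearly parallel local stable manifolds. The local unstable manifold of the middle point meets the other two on opposite sides, at points of the basic set. By periodicity, that point is accumulated from both sides. Thus at most $2b$ periodic points fail this property. Failure is shared by all points of an orbit, so we may take $\ell_0=2b+3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gp}]
Choose one private vertex between each pair of consecutive anchors, and cut the trajectory there. Each piece contains one anchor. Regard it as a trajectory shot from that anchor, in one or both directions of time, and ending in rays that arrive near the cuts. We first perturb the pieces without asking them to meet.

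We enlarge a set of \emph{settled} vertices, which at first consists of the anchors. Settled vertices are pairwise distinct and outside $V$, and in each piece their indices form an interval. Let $b$ be an unsettled vertex, other than a cut, that is adjacent to a settled vertex $a$. By \eqref{eq:interp}, rotate the mirror at $a$, keeping the value and gradient of the polynomial on $V$ and at the other settled vertices. Keep the direction of the other edge at $a$, or keep the end condition if $a$ is an end. Recompute the unsettled vertices by following the billiard in the new table.

The settled vertices do not move, while the ray from $a$ to $b$ turns with nonzero angular speed. Distinct small rotations therefore give distinct points $b$. Choose an arbitrarily small rotation for which $b$ is neither in $V$ nor equal to a settled vertex, and declare $b$ settled. After finitely many steps, all vertices except the cuts are settled.

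At a cut $c_i$, the two original edges are not parallel, because the collision is neither orthogonal nor tangential. The two perturbed rays therefore meet at a point $c_i'$ close to $c_i$, and their bisector is close to the old normal. Since $c_i$ was private, $c_i'$ stays a fixed distance away from $V$ and from all other vertices. By the uniform estimate following \eqref{eq:interp}, an arbitrarily small correction makes the boundary pass through $c_i'$ with this bisector as normal. It changes no value or gradient on $V$ or at the other vertices. Doing this at each cut reconnects the trajectory. All the corrections have bounded degree, so they can be made small in any given norm $\|\cdot\|_r$.
\end{proof}

\end{document}
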